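# The Optimal Trade-off Between the Number of Labels and the DNA Labeling Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In DNA labeling, a molecule is observed only through the occurrences of prescribed patterns, called labels. Earlier work computes the capacity of particular label sets and bounds the number of labels needed for full capacity. We treat the general design question: how many labels of length $m$ over an alphabet of size $q$ are needed to reach a given information rate? We determine this number up to an absolute constant factor, simultaneously for all $q$, all $m$ and all rates. In particular, as $m$ grows, the best set of $q^{\rho m}$ labels attains the fraction $2\rho/(1+\rho)$ of the full capacity, while labels that cannot overlap attain at most $\rho$. For DNA, one bit per base requires $\Theta(4^{m/3})$ labels. When the number $\ell$ of labels satisfies $\log \ell=o(\sqrt m)$, we also find the sharp constant, which gives the largest capacity to within $o(1/m)$.

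## I. Introduction

Techniques such as optical mapping do not read a DNA molecule base by base. They attach fluorescent markers to chosen short patterns and record where the markers appear [5]. Every additional pattern costs another probe and another distinguishable signal, so one would like to know how much information a given number of patterns can deliver.

Hanania, Bar-Lev, Nogin, Shechtman and Yaakobi [2] gave a mathematical model for this question. A set of *labels* is fixed, and the output for a sequence records which label, if any, starts at each position. With the labels $\alpha_1=GAA$ and $\alpha_2=AAC$, the sequence $TGAACTTAAC$ produces $(0,1,2,0,0,0,0,2,0,0)$. The *labeling capacity* is the exponential growth rate of the number of outputs.

The best choice of labels has been studied at two extremes. The first is that of very few or very short labels. In [2], capacities were computed for most single labels and for several families of label sets, and the largest capacity with a prescribed number of labels was studied for two and for nine labels of length two. Wu, Cao, Liu and Bai [3] completed the single-label case. They showed that the best label of length $m$ has capacity $\log_2\lambda$, where $(\lambda-1)\lambda^{(m-1)/2}=1$. A related count, of words covered by occurrences of one word, is due to Polley and Staiger [6].

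The second extreme is full capacity. Hofmeister, Gruica, Hanania, Bitar and Yaakobi [1] expressed the minimum number $s(q,m)$ of labels with capacity $\log_2q$ through path unique subgraphs of de Bruijn graphs. For fixed $q$, their bounds place it between $\Omega(q^m/m)$ and $O(q^m\log m/m)$. Cao, Wei and Zhang [4] improved the bounds for fixed $m$ and large $q$. Between the two extremes, to our knowledge, not even the exponent of the required number of labels was known.

This paper determines the whole trade-off. For fixed $q$, Theorem 1 says that the number of labels needed for the fraction $R\in(0,1]$ of the full capacity has order

$$1+R\Big(1-R+\frac1m\Big)\,q^{\,mR/(2-R)},$$

uniformly in $R$ and $m$. The theorem itself is also uniform in $q$. Theorem 2 gives the sharp constant for every fixed or polynomially growing number of labels.

The exponent $R/(2-R)$ comes from overlaps. Two labels can share a stretch that carries no information, and sharing halves the length wasted on it. The main work is to show that no other use of overlaps gains more than a constant factor. We do this by describing each output twice, once through the odd and once through the even members of a chain of labels.

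Section II fixes the model and states the two main theorems. Section III gives the constructions and Section IV the matching lower bound. Section V combines them and compares the result with non-overlapping labels. Section VI treats few labels, and Section VII lists what remains open.

## II. Definitions and Preliminaries

Let $q\ge2$ and $m\ge1$ be integers, and let $\Sigma_q=\{0,\dots,q-1\}$. We write $x_{[i;k]}=x_i\cdots x_{i+k-1}$. For sets of words $U$ and $P$, the set of their concatenations is $UP$. A word $w$ has *period* $p$ if $w_j=w_{j+p}$ whenever both letters exist.

**Definition 1** (Labeling model [2])**.** Let $\mathcal A=\{\alpha_1,\dots,\alpha_\ell\}\subseteq\Sigma_q^m$. For $x\in\Sigma_q^n$, the $i$th entry of $L_{\mathcal A}(x)$ is $j$ if $x_{[i;m]}=\alpha_j$, and is $0$ if no label starts at $i$. Let $N_{\mathcal A}(n)$ be the number of distinct sequences $L_{\mathcal A}(x)$ with $x\in\Sigma_q^n$. The labeling capacity is

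$$\mathsf{cap}(\mathcal A)=\limsup_{n\to\infty}\frac{\log_2N_{\mathcal A}(n)}{n}.$$

**Problem 1.** For real $1<\lambda\le q$ and integer $\ell\ge1$, find

$$s(q,m,\lambda)=\min\{|\mathcal A|:\mathsf{cap}(\mathcal A)\ge\log_2\lambda\},\qquad C(q,m,\ell)=\max\{\mathsf{cap}(\mathcal A):|\mathcal A|\le \ell\},$$

where $\mathcal A$ ranges over the subsets of $\Sigma_q^m$.

Each function determines the other. The quantity studied in [1], [4] is $s(q,m)=s(q,m,q)$. We will use two other representations of an output.

**Definition 2** (Trace and skeleton)**.** A position of $x$ is *covered* if it lies in an occurrence of a label. The *trace* of $x$ is obtained by replacing every uncovered letter by $*$.

The *skeleton* of $x$ is the following list $(p_1,\beta_1),\dots,(p_k,\beta_k)$ of starting positions and labels. Let $p_1$ be the first position at which a label starts. If a label starts in $(p_i,p_i+m]$, let $p_{i+1}$ be the last such position. Otherwise let $p_{i+1}$ be the first starting position after $p_i+m$, and stop if there is none. The label starting at $p_i$ is $\beta_i$.

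**Example 1.** The sequence in the introduction has trace ${*}GAAC{*}{*}AAC$ and skeleton $(2,GAA),(3,AAC),(8,AAC)$.

**Lemma 1.** For given $n$, the output, the trace and the skeleton determine one another. Moreover, $p_{i+1}-p_{i-1}>m$ for $1<i<k$.

*Proof.* The output determines the skeleton. An occurrence omitted from the skeleton starts between two positions $p_i<p_{i+1}\le p_i+m$, so it covers no further position. Hence the skeleton determines the trace. A label occurs in $x$ exactly where it occurs in the trace, so the trace determines the output. Finally, no label starts after $p_i$ and at or before $p_{i-1}+m$. ∎

**Notation.** Given $\lambda$, put

$$R=\log_q\lambda,\qquad \tau=\frac{mR}{2-R},\qquad \delta=1-\frac\lambda q,\qquad f_1(e)=\lambda^{m+e}q^{-e},\qquad f_2(e)=\lambda^{(m+e)/2},$$

and

$$K=\min_{e\in\{0,\dots,m\}}\max\{f_1(e),f_2(e)\}.$$

The letter $e$ always denotes a length. We have $0<\tau\le m$ and $f_1(\tau)=f_2(\tau)=q^\tau$. The function $f_1$ is nonincreasing and $f_2$ is increasing. Therefore

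$$K=\min\{f_1(\lfloor\tau\rfloor),\,f_2(\lceil\tau\rceil)\}.\tag{1}$$

Since $\min\{q/\lambda,\sqrt\lambda\}\le q^{1/3}$ and $f_1(m)=(1-\delta)^{2m}q^m$, we also get

$$q^\tau\le K\le q^{\tau+1/3},\qquad (1-\delta)^{2m}q^m\le K\le q^m.\tag{2}$$

Note that $f_1(e)\ge q^e$ for $e\le\tau$, and $f_2(e)\le q^e$ for $e\ge\tau$.

**Theorem 1.** There are absolute constants $c_1,c_2>0$ such that for all $q\ge2$, $m\ge1$ and $1<\lambda\le q$,

$$c_1\Phi\le s(q,m,\lambda)\le c_2\lceil\Phi\rceil,\qquad\text{where}\quad \Phi=\Big(1-\frac1\lambda\Big)\Big(1-\frac\lambda q+\frac1m\Big)K.$$

For the second theorem, let $W$ be the Lambert function, defined for $y>0$ by $W(y)\exp(W(y))=y$.

**Theorem 2.** Let $m\to\infty$, and let $\ell=\ell(m)\ge1$ satisfy $\log\ell=o(\sqrt m)$. Then, uniformly in $q$,

$$C(q,m,\ell)=\frac{2}{m\ln2}\Big(W\big(\tfrac{\ell m}{2}\big)+o(1)\Big).$$

Equivalently, $\lambda=2^{C(q,m,\ell)}$ satisfies $(\lambda-1)\lambda^{m/2}=(1+o(1))\ell$.

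## III. Constructions of Label Sets

The first construction gives the main factor $K$. The second gains the factor $1-1/\lambda$ at low rates. The last two gain the factor $\delta+1/m$ at high rates. We use the following standard counting fact.

**Lemma 2.** Let $\mathcal W$ be a prefix-free set of nonempty words with $\sum_{w\in\mathcal W}\lambda^{-|w|}\ge1$. Suppose that each trace arises from at most $M$ concatenations of words of $\mathcal W$, with $M$ independent of the length. Then $\mathsf{cap}(\mathcal A)\ge\log_2\lambda$.

*Proof.* Let $a_n$ count the concatenations of length $n$. Unique decodability gives

$$\sum_n a_n\lambda^{-n}=\sum_{j\ge0}\Big(\sum_{w\in\mathcal W}\lambda^{-|w|}\Big)^j=\infty.$$

So $\limsup a_n^{1/n}\ge\lambda$, and $N_{\mathcal A}(n)\ge a_n/M$. ∎

**Construction 1** (Shared middle)**.** For $0\le e\le m$, $U\subseteq\Sigma_q^e$ and $P\subseteq\Sigma_q^{m-e}$, let $\mathcal A=UP\cup PU$.

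**Theorem 3.** We have $s(q,m,\lambda)\le4K$.

*Proof.* Every word of $\mathcal W=UPU$ has length $m+e$ and is covered by two labels. By Lemma 2, it suffices that $|U|^2|P|\ge\lambda^{m+e}$. The number of labels is at most $2|U||P|$.

For $e=\lfloor\tau\rfloor$, take $U=\Sigma_q^e$ and $|P|=\lceil f_1(e)q^{-e}\rceil$. This is possible, and uses at most $4f_1(e)$ labels, because $1\le f_1(e)q^{-e}\le q^{m-e}$.

For $e=\lceil\tau\rceil$, take $|P|=1$ and $|U|=\lceil f_2(e)\rceil\le q^e$. This uses at most $4f_2(e)$ labels. The theorem follows from (1). ∎

At low rates, the distances between labels also carry information. For $e=1$, the next construction produces run-length limited sequences, which appear in the capacity computations of [2].

**Construction 2** (Zero padding)**.** Let $m=e+2r$ with $e\ge1$, and let $U\subseteq\Sigma_q^e$ consist of words with nonzero first letter. Let $\mathcal A=\{0^ru0^r:u\in U\}$.

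**Theorem 4.** We have $s(q,m,\lambda)\le\lceil(\lambda-1)q^\tau\rceil$.

*Proof.* The set $\mathcal W=\{0^ju:j\ge r,\ u\in U\}$ is prefix-free. In a concatenation of its words, every $u$ except possibly the last is covered, and all letters outside the words $u$ are zero. Thus the trace determines all but the last $e$ letters. Also,

$$\sum_{w\in\mathcal W}\lambda^{-|w|}=\frac{|U|}{(1-1/\lambda)f_2(e)}.$$

Let $e$ be the least integer with $e\ge\tau$ and $e\equiv m\pmod2$. Then $1\le e\le m$. We may take $|U|=\lceil(1-1/\lambda)f_2(e)\rceil$, since $(1-1/\lambda)f_2(e)\le(q-1)q^{e-1}$. Lemma 2 applies, and $f_2(e)\le\lambda q^\tau$ because $e<\tau+2$. ∎

Near full capacity, we let the shared words of Construction 1 appear at varying distances.

**Construction 3** (Floating markers)**.** Let $m=e+r$ with $r\ge1$, and let $P\subseteq\Sigma_q^r$ be a set of *markers*. Let $\mathcal A$ consist of all words of length $m$ that begin or end with a marker.

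**Lemma 3.** Let $1\le J\le2e+1$, and let $\pi\in(0,1]$ be an integer multiple of $q^{-r}$. Suppose that

$$J\pi(1-J\pi)\ge(1-\delta)^{m+e+1-J}.$$

Then $s(q,m,\lambda)\le2\pi q^m$.

*Proof.* Let $h$ be the probability that a uniform word of length $r+J-1$ contains a marker. Choose $P$ uniformly among the sets of size $\pi q^r$. Two length-$r$ windows at different positions of a uniform word are equal with probability $q^{-r}\le\pi$. So both are markers with probability at most $2\pi^2$. By the Bonferroni inequality, some $P$ has

$$h\ge J\pi-2\tbinom J2\pi^2\ge J\pi(1-J\pi).$$

Use this $P$ in Construction 3, so that $|\mathcal A|\le2\pi q^m$.

Let $\mathcal W$ consist of the words $vw$, where $v\in\Sigma_q^{2e+1-J}$, $|w|\le r+J-1$, and $w$ contains exactly one occurrence of a marker, at its end. This set is prefix-free. Its words have length at least $m+e+1-J$, and $\sum_{vw\in\mathcal W}q^{-|vw|}=h$. Hence

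$$\sum_{vw\in\mathcal W}\lambda^{-|vw|}\ge(1-\delta)^{-(m+e+1-J)}h\ge1.$$

In a concatenation of words of $\mathcal W$, at most $2e$ letters separate the terminal markers of consecutive words. Each of these letters is within distance $e$ of one of the two markers. So all letters except possibly the first $2m$ and the last $m$ are covered, and Lemma 2 applies. ∎

**Theorem 5.** If $7/m\le\delta\le1/4$, then $s(q,m,\lambda)\le74\,\delta q^\tau$.

*Proof.* Let $J=\lceil1/\delta\rceil$, so that $4\le J\le5/(4\delta)\le5m/28$. Since $R\ge1-\log_2(4/3)>4/7$, we have $\tau\ge2m/5\ge2J$. Put $e=\lfloor\tau\rfloor-J$ and $r=m-e$. Then $e\ge J$ and $r\ge J$. Let

$$\pi_0=\frac2J(1-\delta)^{m+e+1-J},\qquad \pi=q^{-r}\lceil\pi_0q^r\rceil.$$

We have $J\pi\le2(1-\delta)^m+J2^{-J}\le1/2$. Thus $J\pi(1-J\pi)\ge J\pi_0/2$, and Lemma 3 gives

$$s(q,m,\lambda)\le2\pi_0q^m+2q^e.$$

The second term is at most $2q^\tau2^{-J}\le2q^\tau/J$. For the first, use

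$$(1-\delta)^{m+e}q^m=f_1(e)\le(1-\delta)^{-J-1}q^\tau.$$

Since $1-\delta\ge(3/4)^{4\delta}$ for $0\le\delta\le1/4$, we obtain

$$2\pi_0q^m\le\frac4J(1-\delta)^{-2J}q^\tau\le\frac4J\Big(\frac43\Big)^{10}q^\tau\le\frac{72}{J}q^\tau.$$

Finally, $1/J\le\delta$. ∎

The last construction is known. Its labels are the charged contexts of a random minimizer [7], [8], also called closed syncmers [9]. A version with single letters is used in [4]. We include the short analysis because we need it uniformly in $q$.

**Construction 4.** Fix a linear order on $\Sigma_q^r$, where $1\le r<m$. A word of length $m$ is a label if its first or last length-$r$ subword is minimal among all its length-$r$ subwords.

**Lemma 4.** We have $s(q,m,q)=O(q^m/m)$, with an absolute implied constant.

*Proof.* For bounded $m$, take all words as labels. For larger $m$, take $r=\lceil3\log_2m\rceil\le m/2$ and a random order. A uniform word of length $m$ has a repeated length-$r$ subword with probability at most $\binom m2q^{-r}\le1/m$. A word without a repetition is a label with probability $2/(m-r+1)\le4/m$. So some order gives at most $5q^m/m$ labels.

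In any word of length $2m-1$, a minimal length-$r$ subword has at least $m-r$ letters on one side. The word therefore contains a label, and this label covers its middle letter. Thus, in any sequence, all but at most $2m-2$ letters are covered, and the capacity is $\log_2q$. ∎

## IV. A Lower Bound on $s(q,m,\lambda)$

In a skeleton, every second label lies in a window disjoint from the next such window. A label between two of them can be described either by its name and position, or by the letters it reveals between its neighbours. We use the cheaper option, and we average over the two parities in the spirit of Shearer's inequality [10]. Positions are described relative to one another, since describing them directly would lose a power of $m$.

**Theorem 6.** For $1<\lambda<q$,

$$s(q,m,\lambda)\ge\frac1{16}\Big(1-\frac1\lambda\Big)\Big(1-\frac\lambda q\Big)K.$$

*Proof.* Put $t=\lfloor\tau\rfloor$ and

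$$\theta=\max\Big\{\sqrt{\lambda/q},\ \frac1{\sqrt\lambda},\ \frac12\Big\},\qquad Z=\sum_{j\in\mathbb Z}\theta^{|j|}=\frac{(1+\theta)^2}{1-\theta^2}.$$

If $\theta=1/2$, then $Z=3$. In all cases, $Z\le4/\big((1-1/\lambda)(1-\lambda/q)\big)$. We show that a set $\mathcal A$ of $\ell\ge1$ labels with

$$4Z\ell\le K\tag{3}$$

has capacity at most $\log_2\lambda$. This suffices. Indeed, the bound in the theorem is continuous in $\lambda$. If $\ell$ is below that bound, then (3) holds for some $\lambda'<\lambda$, and the capacity is less than $\log_2\lambda$.

Fix $n$. Only $O(n^2\ell^2)$ skeletons have $k\le2$, so assume $k\ge3$. Call $(k,p_1,p_2,p_k,\beta_1,\beta_k)$ the *header*. There are at most $n^4\ell^2$ headers, and we fix one.

For an *interior* index $1<i<k$, let

$$e_i=p_{i+1}-p_{i-1}-m\ge1$$

be the number of positions strictly between the occurrences of $\beta_{i-1}$ and $\beta_{i+1}$. Call $i$ *short* if $e_i\le t$, and *long* otherwise.

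For each parity $b\in\{0,1\}$ we define a description of the trace. The interior indices congruent to $b$ modulo 2 are the *bridges*, and the other interior indices are the *pillars*. Going from left to right, we record the following items and assign a weight to each.

1. For a pillar $i$, record $\beta_i$, with weight $1/\ell$.
2. For a bridge $i$, record $e_i$, with weight $\theta^{|e_i-t|}/Z$.
3. For a short bridge $i$, also record the $e_i$ symbols of the trace between $\beta_{i-1}$ and $\beta_{i+1}$, with weight $1/(4q^{e_i})$.
4. For a long bridge $i$, also record $\beta_i$, with weight $1/\ell$, and an integer $D_i$, with weight $\theta^{|D_i|}/Z$.

To define $D_i$, let $i^-$ be the preceding long bridge. If there is none, let $i^-$ be the element of $\{1,2\}$ congruent to $b$. Set

$$D_i=\sum_{\substack{j\text{ pillar}\\ i^-<j<i}}(e_j-t).$$

Let $w_b(y)$ be the product of all the weights in the description of the trace $y$.

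**Claim 1.** For each $b$, we have $\sum_yw_b(y)\le1$, where $y$ ranges over the traces with the fixed header.

*Proof of Claim 1.* The type of each item is determined by the header and the earlier items. The weights of its possible values sum to at most one. This needs checking only in step 3. There the recorded word has the form ${*}^ju{*}^{j'}$ with $u$ a word over $\Sigma_q$, since only $\beta_i$ can cover these positions. The number of such words is at most $\sum_{j,j'\ge0}q^{e_i-j-j'}\le4q^{e_i}$.

It remains to see that the description determines $y$. The header and the numbers $e_i$ of the bridges give the positions of all pillars. The position of each long bridge follows recursively from

$$p_i=p_{i^-}+\frac{i-i^-}{2}(m+t)+D_i.$$

So we know the position and label of every member of the skeleton except the short bridges. The letters that a short bridge adds to the trace are recorded in step 3. ∎

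**Claim 2.** Every such trace satisfies $w_0(y)w_1(y)\ge\lambda^{-2n}$.

*Proof of Claim 2.* Within one description, the sums $D_i$ involve disjoint sets of pillars. Hence

$$\sum_{i\text{ long bridge}}|D_i|\le\sum_{j\text{ pillar}}|e_j-t|.$$

Each interior index is a pillar in one description and a bridge in the other. Therefore

$$w_0(y)w_1(y)\ge\prod_{i\text{ short}}\frac{\theta^{2(t-e_i)}}{4Z\ell\,q^{e_i}}\ \prod_{i\text{ long}}\frac{\theta^{2(e_i-t)}}{Z^2\ell^2}.$$

For $e\le t$, the inequality $\theta^2\ge\lambda/q$ gives

$$\theta^{2(t-e)}q^{-e}\ge\lambda^{t-e}q^{-t}=f_1(t)\,\lambda^{-m-e}.$$

For $e>t$, the inequalities $\theta^2\ge1/4$ and $\theta^2\ge1/\lambda$ give

$$\theta^{2(e-t)}\ge\tfrac14\lambda^{t+1-e}=\tfrac14f_2(t+1)^2\,\lambda^{-m-e}.$$

By (1), both $f_1(t)$ and $f_2(t+1)$ are at least $K$. By (3), the factor of each index $i$ is then at least $\lambda^{-(m+e_i)}$. Finally,

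$$\sum_{1<i<k}(m+e_i)=p_k+p_{k-1}-p_2-p_1\le2n.\qquad∎$$

Claim 2 gives $w_0(y)+w_1(y)\ge2\lambda^{-n}$. By Claim 1, at most $\lambda^n$ traces have the fixed header. Thus $N_{\mathcal A}(n)=O(n^4\ell^2\lambda^n)$, and $\mathsf{cap}(\mathcal A)\le\log_2\lambda$. ∎

## V. The Trade-off and Comparisons

*Proof of Theorem 1.* We start with the lower bound. If $\delta\ge1/(4m)$, then $\delta+1/m\le5\delta$, and Theorem 6 gives $s(q,m,\lambda)\ge\Phi/80$.

Otherwise, apply Theorem 6 to $\lambda'=q(1-1/(4m))$, which satisfies $3/2\le\lambda'<\lambda$. By (2), the value of $K$ at $\lambda'$ is at least $q^m/2$. So

$$s(q,m,\lambda)\ge s(q,m,\lambda')\ge\frac{q^m}{384\,m}.$$

Since $\Phi\le5q^m/(4m)$ in this case, we can take $c_1=1/480$.

For the upper bound, we distinguish four cases. In the last three, $\lambda\ge3/2$ and hence $1-1/\lambda\ge1/3$.

- If $\lambda<3/2$, then $\delta>1/4$. Theorem 4 and (2) give $s(q,m,\lambda)\le\lceil6\Phi\rceil$.
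- If $\lambda\ge3/2$ and $\delta>1/4$, Theorem 3 gives $s(q,m,\lambda)\le48\Phi$.
- If $7/m\le\delta\le1/4$, Theorem 5 and (2) give $s(q,m,\lambda)\le222\Phi$.
- If $\delta\le1/4$ and $\delta<7/m$, then $K=\Omega(q^m)$ by (2). Thus $\Phi=\Omega(q^m/m)$, and Lemma 4 applies. ∎

For fixed $q$, the factor $1-1/\lambda$ has order $R$, the quantity $\delta$ has order $1-R$, and $K$ has order $q^\tau$. This gives the formula in the introduction. We next express the result in terms of capacity.

**Corollary 1.** The following statements hold.

(i) For all $q$, $m$ and $1\le\ell\le q^m$, with an absolute implied constant,

$$C(q,m,\ell)=\frac{2\log_2\ell}{m+\log_q\ell}+O\Big(\frac{\log(qm)}m\Big).$$

(ii) For fixed $q$ and $0<\rho\le1$,

$$\lim_{m\to\infty}\frac{C(q,m,\lfloor q^{\rho m}\rfloor)}{\log_2q}=\frac{2\rho}{1+\rho}.$$

(iii) For fixed $m$ and real $0<t<m$,

$$\lim_{q\to\infty}\frac{C(q,m,\lfloor q^t\rfloor)}{\log_2q}=\max_{e\in\{0,\dots,m\}}\frac{t+\min\{t,e\}}{m+e}.$$

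*Proof.* We have $R=2\tau/(m+\tau)$. As a function of $\tau\ge0$, this is increasing with slope at most $2/m$.

By Theorem 3 and (2), $\ell$ labels attain every rate with $4q^{\tau+1/3}\le\ell$. This gives the lower estimate in (i). For the upper estimate, let $\lambda=2^{C(q,m,\ell)}$. If $\lambda\le1+1/m$, the capacity is $O(1/m)$. Otherwise Theorem 1 gives $q^\tau\le\ell\,m(m+1)/c_1$. This proves (i), and (ii) follows.

For (iii), fix $0<R<1$. As $q\to\infty$, Theorem 1 gives $s(q,m,q^R)=\Theta(q^{\kappa(R)})$, where

$$\kappa(R)=\min_e\max\{R(m+e)-e,\ R(m+e)/2\}.$$

The function $\kappa$ is continuous and strictly increasing. The inequality $\kappa(R)\le t$ holds exactly when $R$ is at most the stated maximum. ∎

For comparison, suppose that no two occurrences of labels can overlap, a case considered in [2]. Then every trace is a concatenation of labels and stars. Reaching capacity $\log_2\lambda$ therefore requires $\lambda^{-1}+\ell\lambda^{-m}\ge1$, that is, $\ell\ge(\lambda-1)\lambda^{m-1}$. With $q^{\rho m}$ such labels, the limiting fraction of the full capacity is at most $\rho$. By Corollary 1, overlaps nearly double the rate when $\rho$ is small, and nearly halve the gap to full capacity when $\rho$ is close to one.

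**Example 2.** For DNA and one bit per base, we have $q=4$, $\lambda=2$ and $\tau=m/3$. The optimal number of labels is $\Theta(4^{m/3})$. For $m=12$, Construction 2 with $e=r=4$ needs 128 labels. Non-overlapping labels would need at least 2048.

## VI. The Sharp Constant for Few Labels

We now show that zero padding is asymptotically optimal in the range of Theorem 2. The inequality of Lemma 1 alone would lose a factor of two, because it allows long and short overlaps to alternate freely. We recover this factor from the fact that a label can overlap a neighbour in many ways only where it is periodic.

We use the theorem of Fine and Wilf [11]: a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. We also use two standard facts about the $\ell^2$ operator norm of a nonnegative matrix. It is monotone in the entries. By the Schur test, its square is at most the largest row sum times the largest column sum.

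**Lemma 5.** Let $\lambda=\exp(\varepsilon)$, where $\varepsilon\to0$ and $m\varepsilon\to\infty$. There is a number $B=(1+o(1))\lambda^{-m/2}/\varepsilon$, depending only on $m$ and $\varepsilon$, such that every set of $\ell\le1/B$ labels has capacity at most $\log_2\lambda$.

*Proof.* Put $z=1/\lambda$, $B_0=z^{m/2}/\varepsilon$ and $T=\lceil\varepsilon^{-1/2}\rceil$. Then $T\to\infty$, $T\varepsilon\to0$, $T=o(m)$ and $z^{m/2}\to0$.

For labels $\alpha,\beta,\gamma$, define a matrix $M=M_{\alpha\beta\gamma}$ indexed by the positive integers. Put $M(d,d')=z^{(d+d')/2}$ if $\alpha,\beta,\gamma$ are consecutive members of some skeleton, with distances $d$ and $d'$ between their starting positions. All other entries are zero. By Lemma 1, nonzero entries have $d+d'>m$. So every row sum and column sum is $O(B_0)$.

**Claim 3.** Uniformly in $\alpha,\beta,\gamma$, we have $\|M\|\le(1+o(1))B_0$.

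*Proof of Claim 3.* Two kinds of parts of $M$ have norm $o(B_0)$.

- A set of rows whose indices differ pairwise by at least $T$. Its column sums are at most $z^{m/2}/(1-z^{T/2})=O(B_0/T)$, so the Schur test applies. The same holds for columns.
- A set of at most $T$ columns. Its row sums are at most $Tz^{m/2}=T\varepsilon B_0$.

*Case 1: $\beta$ has no period $p\le T$.* Let $u$ and $v$ be the lengths of the longest prefix and the longest suffix of $\beta$ that have a period at most $T$. Then $u,v\ge T$. Moreover, $u+v<m+2T$. Otherwise the prefix and the suffix would share at least $2T$ letters. By the theorem of Fine and Wilf, the greatest common divisor of their periods would be a period of the shared part, hence of both words, and hence of $\beta$.

If row $d<m$ is nonzero, the prefix of $\beta$ of length $m-d$ is a suffix of $\alpha$. If rows $d<d_1<m$ are both nonzero, this prefix therefore has period $d_1-d$. It follows that the nonzero rows with $d<m-u$ are more than $T$ apart. Symmetrically, so are the nonzero columns with $d'<m-v$. These rows and columns contribute $o(B_0)$.

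The remaining entries satisfy $d\ge m-u$ and $d'\ge m-v$. They are dominated by a matrix of rank one with norm

$$\frac{z^{(2m-u-v)/2}}{1-z}\le\frac{z^{m/2-T}}{1-z}=(1+o(1))B_0.$$

*Case 2: $\beta$ has a period $p\le T$.* First consider a nonzero entry with $d,d'\le m-T$. Take a sequence $x$ whose skeleton realizes it, and number the positions so that $\beta$ starts at $0$. Since $d+p\le m$, the rule defining the skeleton shows that no label starts at $p$. Since $p<d'\le m-p$, the occurrence of $\gamma$ contains the positions $m-p,\dots,m+p-1$.

As $\beta$ does not occur at $p$, there is a first $j\in[m,m+p-1]$ with $x_j\ne x_{j-p}$. The longest prefix of $\gamma$ with period $p$ then has length exactly $j-d'$. This length depends only on $\gamma$ and $p$, so $d'$ takes at most $p$ values. These entries contribute $o(B_0)$.

The other entries have $d>m-T$ or $d'>m-T$. Let $g=(z^{d/2})_{d\ge1}$, and let $f$ be obtained from $g$ by setting the coordinates $d\le m-T$ to zero. These entries are dominated by $fg^{\mathsf T}+gf^{\mathsf T}$, whose norm is

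$$\|f\|\|g\|+\langle f,g\rangle\le\frac{z^{(m-T)/2}+z^{m-T}}{1-z}=(1+o(1))B_0.\qquad∎$$

Let $B$ be the bound in Claim 3. Fix $k\ge3$, the labels $\beta_1,\dots,\beta_k$ and the position $p_1$. Sum over the skeletons of sequences of length $n$ with these data. Since $z^n\le z^{p_k-p_1}$, we get

$$\sum z^n\le\sum z^{p_k-p_1}\le g^{\mathsf T}M_{\beta_1\beta_2\beta_3}\cdots M_{\beta_{k-2}\beta_{k-1}\beta_k}\,g\le\|g\|^2B^{k-2}.$$

There are $\ell^k$ choices of labels, and at most $n$ choices for each of $k$ and $p_1$. If $\ell B\le1$, it follows that $N_{\mathcal A}(n)z^n$ is bounded by a polynomial in $n$. ∎

*Proof of Theorem 2.* Let $\varepsilon_0=2W(\ell m/2)/m$, so that $\varepsilon_0\exp(m\varepsilon_0/2)=\ell$. The assumption on $\ell$ gives $m\varepsilon_0\to\infty$ and $m\varepsilon_0^2\to0$. Fix $\eta>0$, and put $\varepsilon_\pm=\varepsilon_0\pm2\eta/m$ and $\lambda_\pm=\exp(\varepsilon_\pm)$. Then

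$$\varepsilon_\pm\lambda_\pm^{m/2}=(\exp(\pm\eta)+o(1))\,\ell.$$

For large $m$, Lemma 5 therefore gives $C(q,m,\ell)\le\log_2\lambda_+$.

For $\lambda=\lambda_-$ we have $\tau\le m\log_2\lambda$. Hence

$$q^\tau=\lambda^{(m+\tau)/2}=\lambda^{m/2}\exp\big(O(m\varepsilon_0^2)\big)=(1+o(1))\lambda^{m/2}.$$

Thus $(\lambda-1)q^\tau\le\ell$ for large $m$, and Theorem 4 gives $C(q,m,\ell)\ge\log_2\lambda_-$. Since $\eta$ is arbitrary, both forms of the theorem follow. ∎

For $\ell=1$, Theorem 2 agrees with the exact result of [3].

## VII. Conclusion

We determined, up to an absolute constant factor, how many labels of a given length are needed for any labeling capacity over any alphabet. For few labels we obtained the sharp constant, and showed that it is attained by short words padded with zeros on both sides.

Outside the range of Theorem 2, the constant factor is not determined here, and we made no attempt to optimize $c_1$ and $c_2$. In particular, at full capacity Theorem 1 gives only the order $q^m/m$, and not the exact values sought in [1], [4]. Two further questions are how the trade-off changes when occurrences of labels can be missed, and when several labels must share one colour.

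## References

[1] C. Hofmeister, A. Gruica, D. Hanania, R. Bitar and E. Yaakobi, "Achieving DNA labeling capacity with minimum labels through extremal de Bruijn subgraphs," arXiv:2401.15733.

[2] D. Hanania, D. Bar-Lev, Y. Nogin, Y. Shechtman and E. Yaakobi, "On the capacity of DNA labeling," arXiv:2305.07992.

[3] Z. Wu, Q. Cao, L. Liu and B. Bai, "On the capacity of DNA labeling in the single-label setting," arXiv:2609.36715.

[4] J. Cao, X. Wei and X. Zhang, "On the bounds of maximum path-unique subgraph of de Bruijn graph," arXiv:2611.32249.

[5] Y. Nogin, D. Bar-Lev, D. Hanania, T. Detinis Zur, Y. Ebenstein, E. Yaakobi, N. Weinberger and Y. Shechtman, "Design of optimal labeling patterns for optical genome mapping via information theory," *Bioinformatics*, vol. 39, no. 10, 2023.

[6] R. Polley and L. Staiger, "The maximal subword complexity of quasiperiodic infinite words," arXiv:1008.1659.

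[7] S. Schleimer, D. S. Wilkerson and A. Aiken, "Winnowing: local algorithms for document fingerprinting," *Proc. ACM SIGMOD*, 2003.

[8] H. Zheng, C. Kingsford and G. Marçais, "Improved design and analysis of practical minimizers," *Bioinformatics*, vol. 36, suppl. 1, 2020.

[9] R. Edgar, "Syncmers are more sensitive than minimizers for selecting conserved k-mers in biological sequences," *PeerJ*, vol. 9, e10805, 2021.

[10] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, "Some intersection theorems for ordered sets and graphs," *J. Combin. Theory Ser. A*, vol. 43, 1986.

[11] N. J. Fine and H. S. Wilf, "Uniqueness theorems for periodic functions," *Proc. Amer. Math. Soc.*, vol. 16, 1965.
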